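# The second law of isotropic continua: global and local

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the total entropy of a continuum always grows, is there an entropy flux that makes the production nonnegative at every point? Does isotropy help? Can every stable dissipative law emerge from a symmetric hyperbolic theory with an entropy? For linear isotropic systems these questions have exact answers. In every dimension $d\ge2$, the global second law implies the local one at all gradient orders if and only if the fields are scalars, vectors and antisymmetric tensors. In three dimensions we decide the implication for every list of fields and every order. It already fails at second order for the fields of the thirteen-moment theory. We also give a strictly parabolic gradient flow for which no redefinition of the entropy restores the local law.

## 1. Global or local

The second law is used in two forms. The global form says that the total entropy of an isolated body does not decrease. The local form asks for an entropy balance whose production is nonnegative everywhere. Ván's survey [1] asks whether the methods of exploiting the second law are compatible, and how GENERIC is related to the symmetric hyperbolic theories. It leaves both questions open. For the entropy requirements of these methods near equilibrium, both reduce to the relation between the two forms.

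The closest earlier results are of three kinds.

- *Without symmetry, the global law is weaker.* This follows from the nonnegative polynomials and biquadratic forms that are not sums of squares, due to Hilbert, Terpstra and Choi [2,3,4].
- *With hidden variables, a local law exists.* Pillai and Willems [5] connected the problem for linear systems with sums of squares. Their storage function and flux depend on latent variables, which need not be local functions of the fields.
- *Perturbatively, a local law exists.* Bhattacharyya [6] and Glorioso and Liu [7] construct an entropy current order by order in the gradients. In [7] the leading dissipative matrix is assumed invertible, and it is left open whether total derivatives can always turn integrated positivity into exact pointwise positivity.

Here we treat isotropic media exactly, with no hidden variables and no nondegeneracy assumption. The result is an isotropic counterpart of Hilbert's list of the cases in which nonnegativity implies a sum of squares.

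## 2. What do the different methods require?

Let $u(x,t)$, $x\in\mathbb R^d$, be the deviation from a uniform equilibrium, with values in a finite-dimensional Euclidean space $V$. Normalizing the Hessian of a strictly concave entropy, we consider

$$\partial_tu=-Du,\qquad s=-\tfrac12|u|^2,\qquad M=\tfrac12(D+D^*). \tag{1}$$

An *operator* is a differential operator in space with constant real coefficients. We identify it with its symbol, obtained by $\nabla\mapsto ik$, and write $k^2=|k|^2$. Thus $D(-k)=\overline{D(k)}$, and the formal adjoint has symbol $D(k)^*$.

Four requirements can be distinguished.

- *Global law.* The total production $\int u\cdot Du\,dx$ is nonnegative, that is, $M(k)\ge0$ for all real $k$. This is what linearized GENERIC guarantees [8]. If $D=M\ge0$, then (1) is a gradient flow of the total entropy. With the energy density added as a frozen field, it is GENERIC with zero Poisson operator.

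- *Local law.* There is a smooth function $J$ of $u$ and finitely many of its derivatives such that
$$\sigma=\partial_ts+\operatorname{div}J=u\cdot Du+\operatorname{div}J\ge0$$
for all sufficiently small values of $u$ and its derivatives. The Liu procedure and the separation of divergences look for such a flux [9,10].

- *Flux–force form.* We have $D=j^*Qj$, where $ju$ lists the derivatives of $u$ from order zero to some order, and $Q$ is a constant matrix with $Q+Q^T\ge0$. In the language of virtual power, the stresses $Qju$ have power $jv\cdot Qju$ on a virtual field $v$, and the actual power is nonnegative.

- *Hyperbolic origin.* There is a system for $U=(u,w)$,
$$\operatorname{diag}(1,\varepsilon)\,\partial_tU+B_i\partial_iU+\Gamma U=0,\qquad B_i=B_i^T,\quad \Gamma+\Gamma^T\ge0, \tag{2}$$
which at $\varepsilon=0$ reduces to (1) and $w=Wu$, with an operator $W$. The linearized symmetric hyperbolic theories discussed in [1] (RET, CDF and SHTC) have the form (2).

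The following proposition is preparatory. Its connection between fluxes and sums of squares is the one used in [5], and its relaxation construction is in the spirit of [11,12].

**Proposition.** *The last three requirements are equivalent. They hold if and only if $M$ factorizes, meaning that $M=A^*A$ for some operator $A$, possibly rectangular.*

*Proof.* Assume the local law. Then $\sigma$ has the minimum zero at $u=0$, so its quadratic Taylor term has the form $|Au|^2$. This term equals $u\cdot Du+\operatorname{div}J_2$, where $J_2$ is the quadratic term of $J$. Integration for compactly supported $u$ gives $M=A^*A$.

Given a factorization, write $Au=A_0ju$, $Du=D_0ju$ and $u=Eju$ with constant matrices. Then
$$Q=A_0^TA_0+\tfrac12(E^TD_0-D_0^TE)$$
gives the flux–force form.

Given that form, introduce a field $z_\alpha$ for each derivative in $j$, with $z_0=u$. For each $\alpha\ne0$ choose $i$ with $\alpha_i>0$ and put $(Cz)_\alpha=z_\alpha-\partial_iz_{\alpha-e_i}$. The system
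$$\operatorname{diag}(1,\varepsilon)\partial_tz+Qz-C^*\lambda=0,\qquad \varepsilon\,\partial_t\lambda+Cz=0$$
has the form (2), since the terms containing $C$ form a skew-adjoint first order operator. At $\varepsilon=0$ the second equation gives $z=ju$. The components $\alpha\neq0$ of the first determine $\lambda$ by descending induction on $|\alpha|$. Applying $j^*$ and using $Cj=0$ gives (1).

Finally, multiplying (2) at $\varepsilon=0$ by $U=(u,Wu)$ gives the local law with $J_i=-\frac12U\cdot B_iU$ and $\sigma=U\cdot\Gamma U$. ∎

The flux can also be read directly from a factorization: integration by parts turns $|Au|^2-u\cdot Du$ into a divergence. In GENERIC modelling, a factorized friction operator is often adopted as an ansatz, following Edwards [13]. Does this ansatz lose any isotropic theory?

## 3. The exact limits

Let $V$ carry an orthogonal representation $\rho$ of $O(d)$. The system is *isotropic* if $D(Rk)\rho(R)=\rho(R)D(k)$ for all $R$. For chiral media in three dimensions the group is $SO(3)$. Isotropic operators between different representations are defined in the same way.

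**Theorem 1.** *Let $d\ge2$. The global law implies the local law for every $O(d)$-isotropic system on $V$ if and only if $V$ is a direct sum of exterior powers $\Lambda^p\mathbb R^d$, $0\le p\le d$, with arbitrary multiplicities.*

In three dimensions $V$ is a sum of spaces $H_l$ of symmetric traceless tensors of rank $l$. For $O(3)$ each summand also has a *parity*, the sign with which the inversion acts. Consider two summands of ranks $1\le l'<l$. We call them a *critical pair* if either

- $l-l'=1$, or
- $l-l'=2$ and, when the group is $O(3)$, their parities agree.

**Theorem 2.** *Let $d=3$, with group $O(3)$ or $SO(3)$. The global law implies the local law for every isotropic system on $V$ with $M$ of order at most $n$ exactly under the conditions of Table 1.*

*Table 1. When the two forms of the second law agree.*

| $n$ | Necessary and sufficient condition |
|---|---|
| 0 or 1 | none |
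| 2 or 3 | $V$ contains no critical pair |
| 4 or more | $V$ contains only ranks 0 and 1 |

In the positive cases the proofs construct the production $|Au|^2$. They also cover an entropy with isotropic gradient terms, $s=-\frac12u\cdot Gu$ with $G=G^*$: one only replaces $M$ by $\frac12(GD+D^*G)$.

The simplest critical pair is a vector $v$ and a symmetric traceless tensor $\tau$, such as a heat flux and a stress deviator. For these fields, the total production
$$\int\Big(|v|^2+|\tau|^2+2\sqrt6\,\tau:\nabla v+4(\operatorname{div}v)^2+16|\nabla\tau|^2-24|\operatorname{div}\tau|^2\Big)dx \tag{3}$$
is positive definite, but no added divergence makes the integrand nonnegative.

One might hope to repair a failure by changing the entropy. The next theorem shows that this can be impossible. Let $c(k)$ be the scalar product of $k$ with the spin matrices of $H_l$. On vectors, $c$ is the curl.

**Theorem 3.** *On $H_l$, $l\ge2$, consider*
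$$\partial_tu=-M_\gamma u,\qquad M_\gamma=c^4-k^2c^2+\gamma k^4. \tag{4}$$
*The global law holds if and only if $\gamma\ge0$. The local law holds if and only if $\gamma\ge\frac14$. For $0\le\gamma<\frac14$ the following also hold.*

*(i) Add to (4) any linear terms of order at least five, and any smooth terms at least quadratic in $u$ and its derivatives. Replace $s$ by any smooth function of $u$ and finitely many derivatives whose restriction to uniform fields has a nondegenerate maximum at $0$. The local law still fails.*

*(ii) There is no system (2) with $\varepsilon=1$, and no operator $\Phi$ with $\Phi(0)$ injective, such that*
$$(ik_iB_i+\Gamma)\Phi(k)=\Phi(k)M_\gamma(k)+O(|k|^5).$$

Statement (ii) excludes every Chapman–Enskog reduction $U=\Phi u$ of a system (2) that reproduces (4) to fourth order. The number of fields in the parent system is arbitrary, and isotropy of that system is not assumed.

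## 4. The proofs

### 4.1. Three tools

We use the following classical theorem; see [14].

**(F)** *A real symmetric matrix polynomial in one variable that is positive semidefinite on $\mathbb R$ equals $F(t)^TF(t)$ for a real rectangular matrix polynomial $F$.*

**(A) Even and odd parts.** Suppose that such a polynomial $N(t)$, acting on pairs $(x,y)$, satisfies $N(-t)=\eta N(t)\eta$ with $\eta=\operatorname{diag}(1,-1)$. Put $F_\pm(t)=\frac12(F(t)\pm F(-t)\eta)$. Then $N=F_+^TF_++F_-^TF_-$. Hence the quadratic form of $N$ is
$$|a(t^2)x+t\,b(t^2)y|^2+|t\,f(t^2)x+h(t^2)y|^2 \tag{5}$$
with real matrix polynomials $a,b,f,h$.

**(B) Matching.** Suppose that real matrices satisfy $X^TX=Y^TY$. After appending zero rows to make their sizes equal, $X=OY$ for an orthogonal matrix $O$. Indeed, $Yv\mapsto Xv$ is an isometry of the ranges, and it extends.

**(C) Averaging.** If an isotropic $M$ factorizes, it has an isotropic factor. To see this, average $|Au|^2$ over the group, as a nonnegative quadratic form in the tensors $u,\nabla u,\dots$, and take its nonnegative square root. This is the symmetry reduction of [15].

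The terms of highest degree in $A^*A$ cannot cancel, and neither can those of lowest degree. So $A$ has half the order of $M$, and it is homogeneous if $M$ is.

### 4.2. Antisymmetric tensors: sufficiency in Theorem 1

Write $V=\bigoplus_p\Lambda^p\mathbb R^d\otimes E_p$, where the group acts trivially on $E_p$. Fix a unit vector $e$ and put $k=te$. Decompose the complex amplitudes as
$$u_p=x_p+i\,e\wedge y_p,\qquad x_p\in\Lambda^p(e^\perp)\otimes E_p,\quad y_p\in\Lambda^{p-1}(e^\perp)\otimes E_p.$$
The exterior derivative $\mathsf d$ and its adjoint $\delta$ act by
$$\mathsf du_p=t\,ie\wedge x_p,\qquad \delta u_p=t\,y_p. \tag{6}$$

The complexified representations $\Lambda^p(e^\perp)$ of $O(d-1)$ are irreducible and pairwise inequivalent. By Schur's lemma, $M(te)$ splits into blocks $N_p(t)\ge0$, $0\le p<d$. The block $N_p$ acts on $(x_p,y_{p+1})$ through the factor $E_p\oplus E_{p+1}$.

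The reflection $e\mapsto-e$ gives $N_p(-t)=\eta N_p(t)\eta$. Reality of $M$ gives $N_p(-t)=\eta\overline{N_p(t)}\eta$. Thus $N_p$ is real symmetric. Applying (5) and regrouping,
$$u^*M(te)u=\sum_{p=0}^{d-1}|a_p(t^2)x_p+tb_p(t^2)y_{p+1}|^2+\sum_{p=1}^{d}|tf_p(t^2)x_{p-1}+h_p(t^2)y_p|^2. \tag{7}$$

The splitting into $x_p$ and $y_p$ is nonlocal, so the two sums must be joined. The matrix $M(0)$ commutes with all of $O(d)$. It therefore acts on $x_p$ and $y_p$ by the same matrix on $E_p$, which means
$$a_p(0)^Ta_p(0)=h_p(0)^Th_p(0),\qquad 0<p<d.$$
By (B), we can append zero rows and multiply $(f_p,h_p)$ on the left by a constant orthogonal matrix to obtain $a_p(0)=h_p(0)$. This preserves (7), and the choices for different $p$ are independent. At the ends put $h_0=a_0(0)$, $a_d=h_d(0)$ and $f_0=b_d=0$.

Now define
$$(Au)_p=\big[a_p(\delta\mathsf d)+h_p(\mathsf d\delta)-a_p(0)\big]u_p+b_p(-\Delta)\,\delta u_{p+1}+f_p(-\Delta)\,\mathsf du_{p-1}.$$
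By (6), its value at $k=te$ is
$$(a_px_p+tb_py_{p+1})+i\,e\wedge(tf_px_{p-1}+h_py_p).$$
The two terms are orthogonal, so $|A(te)u|^2$ equals (7). By isotropy, $A^*A=M$ for all $k$. ∎

### 4.3. All other fields: necessity in Theorem 1

For a unit vector $e$, define the orthogonal projector
$$P(e)=\tfrac12\big(1-\rho(1-2ee^T)\big).$$
The matrix elements of a finite-dimensional representation of $O(d)$ are polynomials in the entries of the group element. Hence $|k|^{2N}P(k/|k|)$ is a real even polynomial for some $N\ge1$.

We first find polynomials $q_0,q_1$, each a product of factors $1-\alpha_iy$ with $\alpha_i>0$, such that
$$y^N\ \text{ divides }\ (1+y)q_1(y)^2-q_0(y)^2. \tag{8}$$
For such a product, $\log q=-\sum_r\pi_ry^r/r$ with $\pi_r=\sum_i\alpha_i^r$. The attainable vectors $(\pi_1,\dots,\pi_N)$ form an additive semigroup. It has interior points, because the Vandermonde Jacobian is nonzero at $N$ distinct values $\alpha_i$. Its differences form a subgroup of $\mathbb R^N$ with interior points, hence all of $\mathbb R^N$. So $\log q_0-\log q_1$ can match $\frac12\log(1+y)$ through order $N$. This gives (8).

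By (8),
$$M(k)=q_0(k^2)^2(1-P)+(1+k^2)q_1(k^2)^2P,\qquad P=P(k/|k|),$$
is a polynomial. It is the symbol of a nonnegative isotropic operator.

Suppose that $M=A^*A$, and let $A_1(k)$ be the linear part of $A$. If $P(e)v=0$, then $|A(te)v|=|q_0(t^2)|\,|v|$ for real $t$. All zeros of $q_0(t^2)$ are real, so this polynomial divides $A(te)v$. The quotient is bounded, hence constant. Therefore $A_1(e)v=0$.

If $P(e)v=v$, the same argument gives
$$A(te)v=q_1(t^2)\big(A(0)v+tv'\big),\qquad |v'|=|v|.$$
Therefore $|A_1(e)v|=|v|$. Together, the two cases give
$$P(e)=A_1(e)^*A_1(e).$$

Thus $P(e)$ is quadratic in $e$. Take $e=(\cos\theta,\sin\theta,0,\dots,0)$. The reflection $1-2ee^T$ is a fixed reflection followed by the plane rotation through $2\theta$. A weight $m$ of that rotation group contributes the frequency $2m$ to $P$. So all weights satisfy $|m|\le1$.

In the standard classification of the irreducible representations of $O(d)$ by Young diagrams [16], a diagram with $r\ge2$ columns has the weight $r$. Hence every summand of $V$ has at most one column and is an exterior power. For any other $V$, the system with $D=M$ obeys the global law and violates the local law. ∎

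### 4.4. Three dimensions: the available operators

For $k=te$, the space $H_l$ splits into helicities $m=-l,\dots,l$, on which $c=tm$. Isotropic operators preserve helicity.

Let $g_l:H_{l-1}\to H_l$ be the symmetrized traceless gradient. The squared Clebsch–Gordan coefficient $\langle l-1,m;1,0|l,m\rangle^2$ equals $(l^2-m^2)/(l(2l-1))$. So $g_l$ can be normalized to satisfy
$$g_l^*g_l=l^2k^2-c^2\ \text{ on }H_{l-1},\qquad g_lg_l^*=l^2k^2-c^2\ \text{ on }H_l,\qquad cg_l=g_lc. \tag{9}$$

First derivatives transform as $H_1$, and second derivatives as $H_0\oplus H_2$. By the Clebsch–Gordan rule, the homogeneous $SO(3)$-isotropic operators from $H_l$ are real linear combinations of those in Table 2.

*Table 2. Isotropic operators on $H_l$. Entries with negative target rank are omitted.*

| Target rank | $l-2$ | $l-1$ | $l$ | $l+1$ | $l+2$ |
|---|---|---|---|---|---|
| Order 1 | none | $g_l^*$ | $c$ | $g_{l+1}$ | none |
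| Order 2 | $g_{l-1}^*g_l^*$ | $cg_l^*$ | $k^2,\ c^2$ | $cg_{l+1}$ | $g_{l+2}g_{l+1}$ |

Whenever we assume a factorization below, we take $A$ to be $SO(3)$-isotropic by (C), and split its target into irreducible components.

### 4.5. The constant 1/4: Theorem 3

The eigenvalues of $M_\gamma$ are $t^4(m^4-m^2+\gamma)$ with integer $m$. They are all nonnegative exactly when $\gamma\ge0$. For $\gamma\ge\frac14$, the identity
$$M_\gamma=(c^2-\tfrac12k^2)^2+(\gamma-\tfrac14)k^4$$
gives a factorization.

Conversely, any factor is homogeneous of order two. By Table 2 and (9), for integer $|m|\le l$ the expression $m^4-m^2+\gamma$ is then a fixed nonnegative combination of polynomials of the forms
$$(l^2-m^2)((l-1)^2-m^2),\qquad m^2(l^2-m^2),\qquad (a+bm^2)^2,$$
$$m^2((l+1)^2-m^2),\qquad ((l+1)^2-m^2)((l+2)^2-m^2).$$
Both sides have degree at most two in $m^2$ and agree at $m^2=0,1,4$. They are therefore identical. At $m^2=\frac12$ all five forms are nonnegative, so $\gamma\ge\frac14$.

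Next we show that, for $\gamma<\frac14$, no operator $A$ and real positive definite matrix $G_0$ satisfy
$$A^*A=\tfrac12(G_0M_\gamma+M_\gamma G_0)+O(|k|^5). \tag{10}$$
Otherwise $A$ starts at degree two, and its part of degree two factorizes $\frac12(G_0M_\gamma+M_\gamma G_0)$. Average this factorization over $SO(3)$ as in (C). By Schur's lemma, $G_0$ becomes a positive scalar. So $M_\gamma$ factorizes, a contradiction.

For (i), the linear part of the new entropy is a divergence, and its time derivative can be absorbed into the flux. Up to a divergence, the quadratic part is $-\frac12u\cdot Gu$ with $G=G^*$ and $G(0)>0$. The Taylor argument of the Proposition gives $A^*A=\frac12(GD+D^*G)$, where $D=M_\gamma+O(|k|^5)$. This is (10) with $G_0=G(0)$.

For (ii), multiply the stated relation by $\Phi^*$ and take Hermitian parts. The terms containing $B_i$ drop out. We obtain (10) with
$$A=\big(\tfrac12(\Gamma+\Gamma^T)\big)^{1/2}\Phi,\qquad G_0=\Phi(0)^T\Phi(0).\qquad ∎$$

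The global law tests only integer helicities, while the local law also tests intermediate values. A similar use of integrality underlies Grigoriev's sum-of-squares lower bounds [17]. For $l=2$, the operator with $\gamma=0$ is $12k^4$ times the transverse traceless projector, familiar from three-dimensional massive gravity [18].

### 4.6. Chiral scalars and vectors: the last row of Table 1

Necessity follows from Theorem 3, by extending $M_\gamma$ by zero to the other fields. For sufficiency it is enough to treat $SO(3)$.

Let $\varphi$ collect the scalars and $v$ the vectors, with longitudinal part $i\,e\,y$. Use a half-turn that reverses $e$ in place of the reflection in Section 4.2. The block of helicity zero is then real symmetric and has the form (5) with $x=\varphi$. The same half-turn shows that the blocks of helicity $\pm1$ are $T(\pm t)$ for one matrix polynomial $T$. Reality of $M$ makes $T$ real symmetric.

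By (F), $T=F^TF$. Isotropy of $M(0)$ gives $T(0)=h(0)^Th(0)$, so by (B) we may assume $F(0)=h(0)$. Put
$$Au=\begin{pmatrix}a(-\Delta)\varphi+b(-\Delta)\delta v\\ \big[F(c)+h(\mathsf d\delta)-h(0)\big]v+f(-\Delta)\mathsf d\varphi\end{pmatrix}.$$
Then $A^*A$ gives (5) on helicity zero and $T(\pm t)$ on helicities $\pm1$. Hence $A^*A=M$. ∎

### 4.7. Second order: the remaining rows of Table 1

A nonnegative symbol cannot have a leading part of odd degree, and a constant nonnegative symbol has a square root. So only $n=2$ remains.

*Sufficiency.* Suppose that there is no critical pair. Then different nonzero ranks are uncoupled: ranks differing by more than two have no coupling of order at most two, and for $O(3)$ the coupling $g_lg_{l-1}$ requires equal parities. Scalars can couple only to ranks one and two, and these are not both present. Thus $M$ splits into blocks with ranks in $\{0,1\}$, with ranks $\{0,2\}$, or with a single rank $l\ge2$. Section 4.6 settles the first kind.

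For a single rank, Table 2 and (9) give
$$M=X_0+X_1c+X_2c^2+Yg_lg_l^*,$$
with real symmetric matrices acting on the copies of $H_l$. Helicity $l$ shows that $X_0+X_1z+X_2z^2\ge0$ for real $z$. By (F) it equals $F(z)^TF(z)$. Helicity zero, as $t\to\infty$, gives $Y\ge0$. So $Au=(F(c)u,\,Y^{1/2}g_l^*u)$ is a factor.

For scalars $\varphi$ and tensors $\tau$ of rank two, the quadratic form of $M$ is
$$\tau^*(X_0+X_1c+X_2c^2)\tau+\varphi^*Z\varphi+\binom{g_1\varphi}{g_2^*\tau}^{\!*}\,Y\binom{g_1\varphi}{g_2^*\tau},$$
again with real symmetric matrices. Helicity two and (F) factorize the first term. Taking $t=0$ gives $Z\ge0$. At helicity zero, $g_1\varphi$ and $g_2^*\tau$ are arbitrary longitudinal vectors, so $t\to\infty$ gives $Y\ge0$. Every term therefore factorizes.

*Necessity.* It suffices to give an example on each kind of critical pair $(v,\tau)$ and extend it by zero. In each example the diagonal entries are nonnegative, so only the determinants of the $2\times2$ helicity blocks need checking.

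**1. Adjacent ranks $l-1,l$, with $l\ge2$ and opposite parities.** Take
$$M=\begin{pmatrix}1+4((l-1)^2k^2-c^2)&g_l^*\\ g_l&1+4c^2\end{pmatrix}.$$
The product of the diagonal entries is at least $1+4(l-1)^2t^2$, which exceeds $t^2(l^2-m^2)$. So $M>0$.

A factor would have order one. The second order part of the upper diagonal entry vanishes at $m=l-1$, where $cv$ and $g_lv$ do not. Hence the only derivative of $v$ in $A$ is $g_{l-1}^*v$. The second order part of the lower entry vanishes at $m=0$, so the only derivative of $\tau$ in $A$ is $c\tau$. Thus $v$ enters only components of ranks $l-2$ and $l-1$, while $\tau$ enters only components of rank $l$. The off-diagonal block of $A^*A$ vanishes, a contradiction.

For $l=2$, the operator $g_2$ is $\sqrt6$ times the symmetric traceless part of the gradient, and (9) turns this example into (3).

**2. Adjacent ranks $l-1,l$, with $l\ge2$ and equal parities.** Take
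$$M=\begin{pmatrix}l\,c^2&g_l^*c\\ cg_l&l\,c^2\end{pmatrix}.$$
It is nonnegative because $l^2m^4\ge m^2(l^2-m^2)$ for integer $m$. A factor is homogeneous of order one and annihilates helicity zero. So it contains only $cv$ and $c\tau$, which have different ranks. Again $A^*A$ has no off-diagonal block, whereas $cg_l\ne0$.

**3. Ranks $l-2,l$, with $l\ge3$ and equal parities.** Take
$$M=\begin{pmatrix}((l-2)^2+\frac12)k^2-c^2&g_{l-1}^*g_l^*\\ g_lg_{l-1}&4l^2k^2+2l^4c^2\end{pmatrix}.$$
At $t=1$, the squared modulus of the off-diagonal entry is at most $l^2(l-1)^2$. The product of the diagonal entries is at least $4l^2(l-2)^2$ for $m=0$, and at least $l^4$ for $m\ne0$. So $M\ge0$.

In a factor, only components of rank $l-1$ can contain both fields. They have the form $\alpha_ig_{l-1}v+\beta_ig_l^*\tau$, and the off-diagonal block requires $\sum\alpha_i\beta_i=1$. The upper entry at $m=l-2$ and the lower entry at $m=0$ give
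$$(2l-3)\sum\alpha_i^2\le\tfrac12,\qquad \sum\beta_i^2\le4.$$
The Cauchy–Schwarz inequality now yields $1\le2/(2l-3)\le\frac23$, a contradiction.

For $SO(3)$ the same examples apply with the parities ignored. This completes the proof of Theorem 2. ∎

### 4.8. Can linearity be dropped from the positive results?

It cannot. Take three vector fields $v_1,v_2,v_3$ in $\mathbb R^3$, and let $\tau$ be the traceless part of $\sum_av_a\otimes v_a$. With $l=2$ and $0\le\gamma<\frac14$, consider
$$\partial_tv_a=-(M_\gamma\tau)v_a,\qquad s=-\tfrac12\sum_a|v_a|^2.$$
This system is isotropic and $\partial_ts=\tau:M_\gamma\tau$, so the global law holds.

Suppose that a smooth flux gives a local law near $v_a=0$. Fix a small $r>0$ and substitute $v_a=(r^2\mathbb 1+\tau)^{1/2}e_a$, where $e_a$ is the standard basis and $\tau$ is any small symmetric traceless field. The result is a local law for (4), contrary to Theorem 3.

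## 5. Conclusions

For linear systems, a local entropy balance, a flux–force form and a hyperbolic origin of type (2) are one requirement. For isotropic scalars, vectors and antisymmetric tensors, this requirement follows from the global law of GENERIC at every gradient order. In that class, the entropy conditions of these methods have the common basis sought in [1].

For every other list of fields, the local law is an additional postulate. With $0<\gamma<\frac14$, equation (4) is isotropic, strictly parabolic and a GENERIC gradient flow. Yet it has no local entropy balance and does not emerge from any system (2) by gradient expansion.

These results compare entropy conditions only. The system built in the Proposition need not have the moment structure of RET or the strictly positive dissipation matrix of CDF, and the nonlinear Jacobi identity has not been considered. Section 4.8 leaves a natural question: which nonlinear theories of scalars and vectors still have a local entropy balance whenever they have a global one?

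## References

[1] P. Ván, Nonequilibrium thermodynamics: emergent and fundamental, arXiv:2002.07664.

[2] D. Hilbert, Über die Darstellung definiter Formen als Summe von Formenquadraten, Math. Ann. 32 (1888), 342–350.

[3] F. J. Terpstra, Die Darstellung biquadratischer Formen als Summen von Quadraten mit Anwendung auf die Variationsrechnung, Math. Ann. 116 (1939), 166–180.

[4] M.-D. Choi, Positive semidefinite biquadratic forms, Linear Algebra Appl. 12 (1975), 95–100.

[5] H. K. Pillai and J. C. Willems, Lossless and dissipative distributed systems, SIAM J. Control Optim. 40 (2002), 1406–1430.

[6] S. Bhattacharyya, Entropy current and equilibrium partition function in fluid dynamics, JHEP 08 (2014), 165; see also arXiv:1403.7639.

[7] P. Glorioso and H. Liu, The second law of thermodynamics from symmetry and unitarity, arXiv:1612.07705.

[8] M. Grmela and H. C. Öttinger, Dynamics and thermodynamics of complex fluids I, Phys. Rev. E 56 (1997), 6620–6632.

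[9] I-S. Liu, Method of Lagrange multipliers for exploitation of the entropy principle, Arch. Rational Mech. Anal. 46 (1972), 131–148.

[10] P. Ván and R. Kovács, Variational principles and nonequilibrium thermodynamics, Phil. Trans. R. Soc. A 378 (2020).

[11] D. I. Ketcheson and A. Biswas, Approximation of arbitrarily high-order PDEs by first-order hyperbolic relaxation, arXiv:2405.16841.

[12] J. Giesselmann and H. Ranocha, Convergence of hyperbolic approximations to higher-order PDEs for smooth solutions, arXiv:2508.04112.

[13] B. J. Edwards, An analysis of single and double generator thermodynamic formalisms for the macroscopic description of complex fluids, J. Non-Equilib. Thermodyn. 23 (1998), 301–333.

[14] C. Hanselka and R. Sinn, Positive semidefinite univariate matrix polynomials, arXiv:1707.08261.

[15] K. Gatermann and P. A. Parrilo, Symmetry groups, semidefinite programs, and sums of squares, J. Pure Appl. Algebra 192 (2004), 95–128.

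[16] W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer, 1991, §19.5.

[17] D. Grigoriev, Complexity of Positivstellensatz proofs for the knapsack, Comput. Complexity 10 (2001), 139–154.

[18] E. A. Bergshoeff, O. Hohm and P. K. Townsend, Massive gravity in three dimensions, Phys. Rev. Lett. 102 (2009), 201301.
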